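\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sz}{\operatorname{size}}
\newcommand{\defemph}[1]{\textbf{\textsl{#1}}}

\begin{document}
\title{Ultimate Positivity for Simple Linear Recurrence Sequences
Does Not Need the Subspace Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Ouaknine and Worrell proved that one can decide in polynomial space
whether a simple rational linear recurrence sequence is eventually
non-negative, and in polynomial time if the order is fixed. We give an
elementary proof of this theorem, including both complexity bounds.
The original argument rests on the $p$-adic Subspace Theorem, the
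Skolem-Mahler-Lech Theorem, and Masser's bound on multiplicative
relations. We use none of the three. The essential growth estimate is
proved directly, from one auxiliary polynomial and a short lemma on
resultants. Apart from textbook facts, we quote only the standard
decision procedures for the theory of the reals.
\end{abstract}

\section{Introduction}

A sequence $\uu=\langle u_0,u_1,\ldots\rangle$ of rationals is a
\defemph{linear recurrence sequence (LRS)} if for some rationals
$a_1,\ldots,a_k$, with $a_k\neq0$, we have
\[ u_{n+k}=a_1u_{n+k-1}+\cdots+a_ku_n \qquad (n\geq0)\,. \]
The shortest such recurrence determines the \defemph{order} $k$ and the
\defemph{characteristic polynomial} $x^k-a_1x^{k-1}-\cdots-a_k$. The LRS
is \defemph{simple} when this polynomial is squarefree. The
\defemph{Ultimate Positivity Problem} is to decide, from a recurrence
and initial values, whether $u_n\geq0$ from some index onwards.

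This problem is a close relative of Skolem's Problem (is some term
zero?), which remains open~\cite{LOW26}. For arbitrary LRS, Ultimate
Positivity is decidable up to order 5, and order 6 runs into open
questions of Diophantine approximation~\cite{OW-low}. For simple LRS,
Ouaknine and Worrell~\cite{OW} gave a decision procedure at all orders.
It runs in polynomial space, and in polynomial time at each fixed order.
They also showed that the problem is at least as hard as the universal
theory of the reals, so every algorithm must in effect decide that
theory.

The difficulty is the following. The dominant terms of a simple LRS add
up to $\rho^nf(\lambda^n)$, where $f$ is a trigonometric polynomial and
$\lambda$ is a point of a torus. If $f$ is non-negative but has zeros,
one must show that $f(\lambda^n)$ is not exponentially small infinitely
often, since otherwise the remaining terms could change the sign.
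In~\cite{OW} this is deduced from the Skolem-Mahler-Lech Theorem and the
bound of Evertse~\cite{Evertse} and van der Poorten and
Schlickewei~\cite{PS} on sums of $S$-units, a consequence of the $p$-adic
Subspace Theorem. The later treatments of this growth estimate known to
us also rely on the Subspace Theorem or its machinery;
see~\cite[Appendix]{FH} and the account in~\cite{Noubissie}.

We prove the theorem of Ouaknine and Worrell without these tools. There
are three simplifications.
\begin{enumerate}
\item The growth estimate is proved by induction on the rank $r$ of the
  group generated by the roots. From $r+1$ exponentially small values,
  the pigeonhole principle produces a polynomial that vanishes to high
  order at one point. No successive minima or exterior powers appear.
\item That vanishing is refuted by repeatedly passing to an irreducible
  factor and taking its resultant with a derivative
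  (Lemma~\ref{lem:elim}). This replaces Roth's Lemma and its Wronskians.
\item The algorithm neither detects roots of unity nor verifies a basis
  of multiplicative relations. It needs only a crude bound on such
  relations, which we prove in place of quoting Masser~\cite{Masser}.
\end{enumerate}
Our text is somewhat longer than the corresponding part of~\cite{OW}
because it proves what is quoted there. With prerequisites counted, the
proof is far shorter.

Several ideas are borrowed. The criterion in
Proposition~\ref{prop:criterion}, and the plan of testing it in the
theory of the reals, are from~\cite{OW}; see also~\cite{BJKP}. The use of
widely spaced solutions is the method of Thue, Siegel, and
Roth~\cite{Roth}. Our auxiliary polynomial is an elementary counterpart
of constructions of Faltings~\cite{Faltings} and
Vojta~\cite{Vojta-semi}, and slowly varying coefficients occur in
Vojta's work on moving targets~\cite{Vojta-moving}.
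Lemma~\ref{lem:elim} is a weak form of Faltings' Product
Theorem~\cite{Faltings}, and combining irreducible factors with
resultants is a device of Gelfond~\cite{Gelfond}. The proof of
Lemma~\ref{lem:gap} is Dobrowolski's~\cite{Dob}, and deriving short
relations from such a lemma is the approach of~\cite{LvdP,Masser}. What
we believe to be new is the proof of Lemma~\ref{lem:elim} and its
combination with the induction on rank.

\section{Background}
\label{sec:background}

Write $\TT=\{z\in\mathbb{C}:|z|=1\}$. For a tuple $\xi$, an integer
vector $a$, and an integer $n$, put $\xi^a=\prod_j\xi_j^{a_j}$ and
$\xi^n=(\xi_1^n,\xi_2^n,\ldots)$. The sum of the absolute values of the
coefficients of a polynomial $Q$ is denoted $\|Q\|$, and its degree in
$x_j$ is denoted $\deg_jQ$.

\paragraph{Number Theory.}
The following facts can be found in~\cite[Chapters 1 and 2]{BG}. For
non-zero $Q\in\ZZ[x_1,\ldots,x_s]$, the logarithmic \defemph{Mahler
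measure} $\mu(Q)$ is the mean of $\log|Q|$ over $\TT^s$. It is additive
on products, and
\begin{equation}\label{eq:mahler}
0\leq\mu(Q)\leq\log\|Q\|\leq\mu(Q)+\sum\nolimits_j\deg_jQ\,.
\end{equation}

Let $K\subset\mathbb{C}$ be a number field. For each place $v$ of $K$ we
normalise $|\cdot|_v$ to extend the usual or a $p$-adic absolute value
of $\mathbb{Q}$. Thus $|n|^{-1}\leq|n|_v\leq|n|$ for integers $n\neq0$.
The \defemph{height} of $\alpha\in K^*$ is
\[ h(\alpha)=\tfrac12\sum\nolimits_v\delta_v\bigl|\log|\alpha|_v\bigr|\,,
\qquad \delta_v=[K_v:\mathbb{Q}_v]/[K:\mathbb{Q}]\,. \]
If $\alpha$ has minimal polynomial $\chi$ over $\ZZ$, then
$h(\alpha)=\mu(\chi)/\deg\chi$. A root of unity of degree at most $D$
has order at most $2D^2$, because $\varphi(t)\geq\sqrt{t/2}$.

\defemph{Liouville's inequality} provides, for $\xi\in K^r$ and a place
$v$, a constant $\kappa>0$ such that each $R\in\ZZ[x_1,\ldots,x_r]$ of
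degree at most $d$ in every variable satisfies
\begin{equation}\label{eq:liouville}
R(\xi)=0\quad\text{or}\quad\log|R(\xi)|_v\geq-\kappa\,(d+\log\|R\|)\,.
\end{equation}
\defemph{Siegel's Lemma} says that $E$ homogeneous linear equations in
$U>E$ unknowns, with integer coefficients of absolute value at most
$A\geq1$, have a non-zero integer solution with entries of absolute
value at most $(UA)^{E/(U-E)}$.

\paragraph{Linear Recurrence Sequences.}
Linear algebra recovers the shortest recurrence from the input in
polynomial time. We set aside the zero sequence. A simple LRS of order
$k$ then has the form
\begin{equation}\label{eq:closed}
u_n=c_1\gamma_1^n+\cdots+c_k\gamma_k^n\,,
\end{equation}
where the $\gamma_j\neq0$ are the roots of the characteristic
polynomial. The algebraic numbers $c_j$ are uniquely determined by
$u_0,\ldots,u_{k-1}$, and complex conjugate roots have conjugate
coefficients.

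\paragraph{First-Order Theory of the Reals.}
Consider sentences $\forall x_1\ldots\forall x_s\,\sigma$, where $\sigma$
is a Boolean combination of polynomial inequalities with integer
coefficients. Their truth over $\mathbb{R}$ is decidable in polynomial
space~\cite{Canny}. For fixed $s$ it is decidable in time polynomial in
the length of the sentence and the degrees of its
polynomials~\cite{Renegar}.

\section{Short Multiplicative Relations}

For a tuple $\lambda$ of $k$ non-zero algebraic numbers, let
$L(\lambda)=\{a\in\ZZ^k:\lambda^a=1\}$. We show that this lattice has a
short basis.

\begin{lemma}\label{lem:gap}
If $\alpha\neq0$ has degree $d$ and $h(\alpha)<1/(12d^3)$, then $\alpha$
is a root of unity.
\end{lemma}
\begin{proof}
The number $e^{dh(\alpha)}$ is the leading coefficient of the minimal
polynomial times the moduli of the conjugates outside the unit circle.
It is less than $e^{1/(12d^2)}<2$. So $\alpha$ is an algebraic integer,
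and the power sums $s_j\in\ZZ$ of its conjugates satisfy $|s_j|<3d$ for
$1\leq j\leq12d^2$. Choose a prime $p$ with $6d<p\leq12d$. For $j\leq d$
we have $s_{pj}\equiv s_j^p\equiv s_j\pmod p$, and hence $s_{pj}=s_j$.
By Newton's identities, $z\mapsto z^p$ permutes the conjugates of
$\alpha$. Thus $\alpha^{p^i}=\alpha$ for some $i\geq1$.\qed
\end{proof}

\begin{proposition}\label{prop:basis}
Let $D,H$ be positive integers. Suppose that
$\lambda_1,\ldots,\lambda_k$ have height at most $H$ and lie in a number
field of degree at most $D$. Then $L(\lambda)$ has a basis with entries
of absolute value at most $B=2kD^2(12kHD^3)^k$.
\end{proposition}
\begin{proof}
Put $q=12kHD^3$, and write $|\cdot|$ for the maximum norm. The seminorm
$\nu(x)=\frac12\sum_v\delta_v\bigl|\sum_jx_j\log|\lambda_j|_v\bigr|$ on
$\mathbb{R}^k$ satisfies $\nu(x)\leq kH|x|$, and $\nu(a)=h(\lambda^a)$
for $a\in\ZZ^k$. Let $L'\supseteq L(\lambda)$ be the lattice of those
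$a$ for which $\lambda^a$ is a root of unity.

Suppose that $a\in L'$ and $|a|>q^k$. Dirichlet's pigeonhole argument
gives an integer $1\leq t\leq q^k$ and $b\in\ZZ^k$ with
$\bigl|b-ta/|a|\bigr|<1/q$. Since $\nu(a)=0$, we get
$\nu(b)<kH/q=1/(12D^3)$, so $b\in L'$ by Lemma~\ref{lem:gap}. Moreover
$|b|\leq t<|a|$ and $|a-b|<|a|-t+1/q\leq|a|$. So $a$ is the sum of two
shorter vectors of $L'$, and $L'$ is generated by vectors of norm at
most $q^k$.

Multiplying each such $a$ by the order of $\lambda^a$, we find
independent vectors $a_1,\ldots,a_s$ of norm at most $2D^2q^k$ that
generate a subgroup of finite index in $L(\lambda)$. For each $i$, take
a vector $\sum_{j\leq i}\theta_ja_j\in L(\lambda)$ with all
$\theta_j\in[0,1]$ and $\theta_i>0$ minimal. These vectors form the
required basis.\qed
\end{proof}

For $\lambda\in\TT^k$, \defemph{Kronecker's
Theorem}~\cite[Chapter III]{Cassels} states that
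$\{\lambda^n:n\in\ZZ\}$ is dense in
\[ T(\lambda)=\{z\in\TT^k:z^a=1\text{ for all }a\in L(\lambda)\}\,. \]
By the pigeonhole principle, $\lambda^n$ comes arbitrarily close to
$(1,\ldots,1)$ for arbitrarily large $n$. Hence every tail
$\{\lambda^n:n\geq n_0\}$ is also dense in $T(\lambda)$.

\section{Growth of Power Sums}

Fix a point $P\in\mathbb{C}^s$ and real weights
$w_1,\ldots,w_s\geq W>0$. The \defemph{index} $\ind Q$ of a complex
polynomial $Q$ is the least value of $\sum_jw_j\alpha_j$ over the
monomials $y^\alpha$ occurring in $Q(P+y)$, with $\ind0=\infty$. The
\defemph{size} of a non-zero integer polynomial is
\[ \sz Q=\sum\nolimits_jw_j\deg_jQ+W\mu(Q)\,. \]
Both quantities are non-negative and additive on products. The index of
a sum is at least the least index of a summand, and differentiating in
$x_j$ lowers the index by at most $w_j$.

The next lemma turns high-order vanishing of a large polynomial into
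plain vanishing of a small one.

\begin{lemma}\label{lem:elim}
For each $s$ and each $\eta\in(0,1]$ there is a constant $C$,
independent of $P$, $W$, and the weights, with the following property.
Suppose that a non-zero $Q\in\ZZ[x_1,\ldots,x_s]$ vanishes at $P$ and
$\ind Q\geq\eta\sz Q$. Then some non-zero $G\in\ZZ[x_1,\ldots,x_s]$
vanishes at $P$ and has $\sz G\leq Cw_j$ for every variable $x_j$
occurring in $G$.
\end{lemma}
\begin{proof}
We use induction on $s$; the case $s=0$ is vacuous. By additivity, some
irreducible factor $G$ of $Q$ in $\ZZ[x_1,\ldots,x_s]$ has
$\ind G\geq\eta\sigma$, where $\sigma=\sz G>0$. So $G(P)=0$, and $G$ is
not constant. Let $z$ be a variable of least weight $w$ among those
occurring in $G$, and let $d\geq1$ be the degree of $G$ in $z$. If
$\sigma\leq2w/\eta$ we are done.

Otherwise both $G$ and $G'=\partial G/\partial z$ have index at least
$\eta\sigma/2$. Their resultant $R$ with respect to $z$ is an integer
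polynomial in the other variables, and $R\neq0$ because $G$ is
irreducible. Up to sign, $R$ is the determinant whose rows list the
coefficients of $1,z,\ldots,z^{2d-2}$ in
\begin{equation}\label{eq:rows}
G,\ zG,\ \ldots,\ z^{d-2}G,\qquad G',\ zG',\ \ldots,\ z^{d-1}G'\,.
\end{equation}
Thus $\deg_jR\leq2d\deg_jG$ and
$\|R\|\leq\|G\|^{d-1}\|G'\|^d\leq(d\|G\|)^{2d}$. By~\eqref{eq:mahler},
\[ W\log(d\|G\|)\leq W\Bigl(\mu(G)+2\sum\nolimits_j\deg_jG\Bigr)
\leq2\sigma\,. \]
It follows that $\sz R\leq2d\sigma+4d\sigma=6d\sigma$.

Now expand the polynomials~\eqref{eq:rows} in powers of $z-z_0$ instead,
where $z_0$ is the $z$-coordinate of $P$. This does not change the
determinant. Every entry in the column of $(z-z_0)^l$ has index at least
$\eta\sigma/2-lw$. As $dw\leq\sigma$, this is at least $\eta\sigma/4$
whenever $0\leq l\leq\eta d/4$, and there are at least $\eta d/4$ such
columns. Hence
\[ \ind R\geq\eta^2d\sigma/16\geq(\eta^2/96)\sz R\,. \]
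In particular $R(P)=0$, and the induction hypothesis applies to $R$ with
$\eta^2/96$ in place of $\eta$.\qed
\end{proof}

A \defemph{slow family} is a family of non-zero polynomials
$F_n\in\ZZ[x_1,\ldots,x_r]$, indexed by an infinite set
$\cN\subseteq\mathbb{N}$, with bounded degrees and $\log\|F_n\|=o(n)$.
We allow the coefficients to vary, and consider all places, because the
induction below requires it.

\begin{theorem}\label{thm:growth}
Let $\xi_1,\ldots,\xi_r\in K^*$ be multiplicatively independent, and let
$(F_n)_{n\in\cN}$ be a slow family in $r$ variables.
\begin{itemize}
\item[(a)] $F_n(\xi^n)\neq0$ for all large $n\in\cN$.
\item[(b)] If $|\xi_1|_v=\cdots=|\xi_r|_v=1$ and $\varepsilon>0$, then
  $|F_n(\xi^n)|_v>e^{-\varepsilon n}$ for all large $n\in\cN$.
\end{itemize}
\end{theorem}
\begin{proof}
For $r=0$ the $F_n$ are non-zero integers and
$|F_n|_v\geq|F_n|^{-1}=e^{-o(n)}$. Let $r\geq1$ and assume the theorem
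for all shorter tuples. We deduce (a), and then deduce (b) from (a).

\paragraph{Part (a).}
Splitting $\cN$ into finitely many sets, we may assume that all $F_n$
contain the same monomials. Since $\xi_1$ is not a root of unity,
Lemma~\ref{lem:gap} gives a place $v'$ with $|\xi_1|_{v'}\neq1$. The free
abelian group $\{\xi^a:|\xi^a|_{v'}=1\}$ then has rank less than $r$.
Let $\xi'$ be a basis of it.

Among the monomials of $F_n$, let $x^b$ maximise $|\xi^b|_{v'}$. In
$F_n(\xi^n)/\xi^{nb}$, the terms coming from maximising monomials add up
to the value at $(\xi')^n$ of a non-zero Laurent polynomial. After
multiplication by a fixed monomial, these Laurent polynomials form a
slow family. By (b) for $\xi'$, the sum of these terms has $v'$-absolute
value at least $e^{-o(n)}$. The other terms contribute at most
$\|F_n\|e^{-cn}$ for a constant $c>0$. So $F_n(\xi^n)\neq0$ for
large~$n$.

\paragraph{Part (b): parameters.}
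Suppose that (b) fails. Shrinking $\cN$, we may assume that
$|F_n(\xi^n)|_v\leq e^{-\varepsilon n}$ for all $n\in\cN$. Let the
integer $d\geq1$ bound the total degrees of the $F_n$, and let $\kappa$
be as in~\eqref{eq:liouville}. Put $m=r+1$. Fix an integer
$p>\kappa/\varepsilon$, and then an integer $q$ so large that
\begin{equation}\label{eq:q}
(4rd/q)^m\leq\theta\,,\qquad\text{where }\theta=\tfrac12(mpq)^{-r}\,.
\end{equation}
This is possible because $m>r$.

Let $(n_1,\ldots,n_m)\in\cN^m$ run through a sequence along which $n_1$
and all the ratios $n_{i+1}/n_i$ tend to infinity. From now on
$o(\cdot)$ and ``eventually'' refer to this limit. Put
$N=n_1\cdots n_m$, $t_i=N/n_i$, and $\Phi_i=F_{n_i}$. Then
\[ t_i=o(N)\,,\qquad\|\Phi_i\|^{t_i}=e^{o(N)}\,,\qquad
|\Phi_i(\xi^{n_i})|_v^{t_i}\leq e^{-\varepsilon N}\,. \]
We work with $m$ blocks $x_1,\ldots,x_m$ of $r$ variables each, at the
point $P=(\xi^{n_1},\ldots,\xi^{n_m})$. The variables of block $i$ have
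weight $n_i$. Let $\cB$ be the box of exponents $a=(a_1,\ldots,a_m)$
with $a_i\in\{0,\ldots,qt_i-1\}^r$. Then $|\cB|=e^{o(N)}$, and the
coordinate sum $|a|_1$ is $o(N)$ uniformly on $\cB$. The value of $x^a$
at $P$ is $\xi^{\pi(a)}$, where
\[ \pi(a)=n_1a_1+\cdots+n_ma_m\in[0,mqN)^r\,. \]

\paragraph{Step 1: an auxiliary polynomial.}
We construct a polynomial $Q$ that can be viewed in two ways. It is a
combination of high powers of the $\Phi_i$, which will make it small
near $P$. Its exponents also have nearly equal images under $\pi$, which
will make Liouville's inequality strong.

Cut $[0,mqN)^r$ into $(mpq)^r$ cubes of side $N/p$. The preimage
$S\subseteq\cB$ of one of these cubes has $|S|\geq2\theta|\cB|$.

Call $a\in\cB$ \emph{central} if, for some block $i$, all coordinates of
$a_i$ lie in $[2dt_i,(q-2d)t_i)$. A given block fails this test for a
proportion at most $4rd/q$ of $\cB$, and the blocks are independent. So
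by~\eqref{eq:q} at least $(1-\theta)|\cB|$ exponents are central. For
each of them choose such an $i$ and put
\[ g_a=x^a\bigl(\Phi_i(x_i)/x_i^{b_i}\bigr)^{2t_i}\,, \]
where $x_i^{b_i}$ is the lexicographically leading monomial of $\Phi_i$.
Then $g_a$ is $\Phi_i(x_i)^{2t_i}$ times a monomial dividing $x^a$, and
all its exponents lie in $\cB$. Its leading monomial is $x^a$, so the
$g_a$ are linearly independent.

We ask that all exponents of $Q=\sum_ac_ag_a$ lie in $S$. This amounts
to at most $(1-2\theta)|\cB|$ linear equations in at least
$(1-\theta)|\cB|$ unknowns $c_a$, with integer coefficients bounded by
$e^{o(N)}$. The exponent in Siegel's Lemma is at most the constant
$1/\theta$. We therefore obtain an integer solution with $Q\neq0$,
$\sum_a|c_a|=e^{o(N)}$, and $\|Q\|=e^{o(N)}$.

\paragraph{Step 2: $Q$ has index at least $N$.}
Let $Q_\alpha$ be the coefficient of $y^\alpha$ in $Q(P+y)$, where
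$\sum_in_i|\alpha_i|_1<N$. In particular $|\alpha_i|_1<t_i$ for all $i$.
We estimate $Q_\alpha$ in two ways, uniformly in~$\alpha$.

Write $\|\cdot\|_v$ for the sum of the $v$-absolute values of the
coefficients of a polynomial; it is submultiplicative. Recall that all
coordinates of $P$ have $v$-absolute value $1$. Put
$\Phi_i(\xi^{n_i}+y_i)=\phi+\psi(y_i)$ with $\psi(0)=0$, so that
$|\phi|_v\leq e^{-\varepsilon n_i}\leq1$ and
$\|\psi\|_v\leq2^d\|\Phi_i\|$. In the binomial expansion of
$(\phi+\psi)^{2t_i}$, only the powers $\psi^j$ with $j\leq t_i$ can
contribute to $y^\alpha$, and each of these is multiplied by at least
$t_i$ factors $\phi$. So the coefficient of $y^\alpha$ in $g_a(P+y)$ has
$v$-absolute value at most
$2^{|a|_1}|\phi|_v^{t_i}(1+\|\psi\|_v)^{2t_i}$. Summing over $a$ gives
\begin{equation}\label{eq:upper}
|Q_\alpha|_v\leq e^{-\varepsilon N+o(N)}\,.
\end{equation}

On the other hand, if $Q=\sum_{a\in S}q_ax^a$, then
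\[ P^\alpha Q_\alpha=\sum_{a\in S}q_a\binom a\alpha\xi^{\pi(a)}\,, \]
where $\binom a\alpha\leq2^{|a|_1}$ is a product of binomial
coefficients. The vectors $\pi(a)$ all lie in one cube of side $N/p$. So
the right side is a monomial in $\xi$ times $R(\xi)$, for an integer
polynomial $R$ of degree at most $N/p$ in each variable with
$\|R\|\leq e^{o(N)}$. By~\eqref{eq:liouville}, either $Q_\alpha=0$ or
$|Q_\alpha|_v\geq e^{-\kappa N/p-o(N)}$. Since $\kappa/p<\varepsilon$,
the latter eventually contradicts~\eqref{eq:upper}. Thus eventually
$\ind Q\geq N$.

\paragraph{Step 3: contradiction.}
Take $W=\min\{n_1,\,N/(1+\log\|Q\|)\}$, which tends to infinity. Then
$\sz Q\leq(mrq+1)N$, so Lemma~\ref{lem:elim} applies with the fixed
parameters $s=mr$ and $\eta=1/(mrq+1)$. It yields a non-zero $G$ with
$G(P)=0$ and $\sz G\leq Cn_i$, where $i$ is the first block that
contains a variable of $G$. Eventually all later weights exceed $Cn_i$,
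so $G$ involves block $i$ alone. Consequently
\[ G(\xi^{n_i})=0\,,\qquad\deg G\leq C\,,\qquad
\log\|G\|\leq Cn_i/W+C=o(n_i)\,, \]
where the last bound uses~\eqref{eq:mahler}. Along a subsequence on
which the indices $n_i$ increase strictly, these polynomials $G$ form a
slow family that violates~(a).\qed
\end{proof}

\begin{corollary}\label{cor:growth}
Let $\alpha_1,\ldots,\alpha_k\in\TT$ be algebraic, where $k\geq1$ and no
$\alpha_i/\alpha_j$ with $i\neq j$ is a root of unity. Let
$\beta_1,\ldots,\beta_k$ be non-zero algebraic numbers. Then for every
$\varepsilon>0$ we have
$|\beta_1\alpha_1^n+\cdots+\beta_k\alpha_k^n|>e^{-\varepsilon n}$ for
all large $n$.
\end{corollary}
\begin{proof}
The group generated by the $\alpha_j$ is the product of a finite group
and a free abelian group. So $\alpha_j=\zeta_j\xi^{a_j}$, where the
$\zeta_j$ are roots of unity, $\xi\in\TT^r$ is multiplicatively
independent, and the $a_j\in\ZZ^r$ are distinct. We may multiply all
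$\alpha_j$ by a monomial in $\xi$, and all $\beta_j$ by a positive
integer. Thus we may assume that $a_j\in\mathbb{N}^r$ and that the
$\beta_j$ are algebraic integers.

The sum in question is $H_n(\xi^n)$, where
$H_n=\sum_j\beta_j\zeta_j^nx^{a_j}$ is non-zero and periodic in $n$. Let
$K$ be a Galois number field containing all these numbers. The products
$F_n=\prod_{\tau\in\mathrm{Gal}(K/\mathbb{Q})}H_n^\tau$ form a slow
family. Every factor is bounded on $\TT^r$, uniformly in $n$, so
$|F_n(\xi^n)|=O(|H_n(\xi^n)|)$. Now apply Theorem~\ref{thm:growth}(b)
with the usual absolute value and $\varepsilon/2$.\qed
\end{proof}

\section{Deciding Ultimate Positivity}

Let $\uu$ be as in~\eqref{eq:closed}, and put
$\lambda_j=\gamma_j/|\gamma_j|$ and $M=(2k^4)!$. A quotient
$\gamma_i/\gamma_j$ has degree at most $k^2$. If it is a root of unity,
its order is therefore at most $2k^4$, and $\gamma_i^M=\gamma_j^M$.

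For $0\leq l<M$, the coefficient of $\gamma_i^{Mn}$ in $u_{Mn+l}$, once
equal powers are collected, is
\[ \beta_{l,i}=\sum_{j\,:\,\gamma_j^M=\gamma_i^M}c_j\gamma_j^l\,. \]
Let $\rho_l$ be the largest $|\gamma_i|$ with $\beta_{l,i}\neq0$, or $0$
if there is no such $i$. Define
\[ f_l(z)=\sum_{j\,:\,|\gamma_j|=\rho_l}c_j\gamma_j^l\,z_j^M\,. \]
Conjugate terms pair up, so $f_l(\lambda^n)$ is real for all $n$. By
density, $f_l$ is real on $T(\lambda)$.

\begin{proposition}\label{prop:criterion}
The LRS $\uu$ is ultimately positive if and only if
$f_0,\ldots,f_{M-1}$ are all non-negative on $T(\lambda)$.
\end{proposition}
\begin{proof}
Fix $l$. If $\rho_l=0$, then $f_l$ and the subsequence $u_{Mn+l}$ both
vanish identically. Otherwise there is $\varepsilon>0$ with
\[ u_{Mn+l}=\rho_l^{Mn}\bigl(f_l(\lambda^n)+O(e^{-2\varepsilon n})\bigr)\,. \]
After collecting terms, $f_l(\lambda^n)$ is a non-empty sum of terms
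$\beta_{l,i}(\lambda_i^M)^n$ with $\beta_{l,i}\neq0$. By the choice of
$M$, no two of its bases have a root of unity as quotient.
Corollary~\ref{cor:growth} gives $|f_l(\lambda^n)|>e^{-\varepsilon n}$
for large $n$, so $u_{Mn+l}$ eventually has the sign of
$f_l(\lambda^n)$. Every tail of the orbit of $\lambda$ is dense in
$T(\lambda)$. Hence this sign is eventually non-negative exactly when
$f_l\geq0$ on $T(\lambda)$.\qed
\end{proof}

This brings us to the main result.

\begin{theorem}[Ouaknine and Worrell]
Ultimate Positivity of simple rational LRS can be decided in polynomial
space. For each fixed order it can be decided in polynomial time.
\end{theorem}
\begin{proof}
Let $\chi$ be the characteristic polynomial with denominators cleared.
Since $\lambda_j^2=\gamma_j/\overline{\gamma_j}$, we have
$h(\lambda_j)\leq h(\gamma_j)\leq\log\|\chi\|$, and the $\lambda_j$ lie
in a field of degree at most $2^kk!$. So Proposition~\ref{prop:basis}
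applies with $D=2^kk!$ and $H=\lceil\log_2\|\chi\|\rceil$. The resulting
bound $B$ has polynomially many bits, as does $M$. For fixed $k$, the
number $M$ is constant and $B$ itself is polynomial in the input length.

For a $k\times k$ integer matrix $A$, put
\[ T_A=\{z\in\TT^k:z^a=1\text{ for every row $a$ of $A$ such that }
\lambda^a=1\}\,. \]
The algorithm is as follows.

\begin{center}
\begin{tabular}{p{0.93\textwidth}}
\textbf{Testing a simple LRS for ultimate positivity}\\
\hline
1. Compute the shortest recurrence and the numbers $M$ and $B$.\\
2. For each $k\times k$ integer matrix $A$ with entries in $[-B,B]$ and
each $0\leq l<M$, test whether $\operatorname{Re}f_l\geq0$ on $T_A$.\\
3. Accept if and only if some $A$ passes the test for every $l$.\\
\hline
\end{tabular}
\end{center}

We always have $T_A\supseteq T(\lambda)$. Equality holds when the rows
of $A$ include a basis of $L(\lambda)$, and by
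Proposition~\ref{prop:basis} Step 2 meets such a matrix. Correctness now
follows from Proposition~\ref{prop:criterion}.

Each test is a universal sentence over the reals, with complex numbers
represented by pairs of real variables. Its premise states that:
\begin{itemize}
\item $\gamma_1,\ldots,\gamma_k$ are roots of $\chi$, in strictly
  increasing lexicographic order of real and imaginary parts;
\item equation~\eqref{eq:closed} holds for $0\leq n<k$;
\item $\gamma_j=r_j\lambda_j$ with $r_j>0$ and $|\lambda_j|^2=1$;
\item $\beta_{l,i}$, $\rho_l$, and the coefficients of $f_l$ satisfy
  their definitions, where each summand of a conditional sum gets its
  own variable, equal to $c_j\gamma_j^l$ or to $0$ according to the
  condition;
\item $z\in T_A$, with inverses on $\TT$ written as conjugates.
\end{itemize}
These conditions are quantifier-free and determine every variable except
$z$. The conclusion of the sentence is $\operatorname{Re}f_l(z)\geq0$.

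In general we express the powers with exponents up to $M$ or $B$ by
repeated squaring, using further universally quantified variables. The
sentence then has polynomial length and is decided in polynomial space.
The counters $A$ and $l$ also occupy polynomial space.

For fixed $k$ we expand the powers instead. The sentence then has a
bounded number of variables, and its degrees and length are polynomial,
so it is decided in polynomial time. The number of tests,
$M(2B+1)^{k^2}$, is polynomial as well.\qed
\end{proof}

\section{Conclusion}

The number theory needed to decide Ultimate Positivity for simple LRS,
within the complexity bounds of~\cite{OW}, comes down to pigeonhole
arguments, basic properties of heights, Kronecker's Theorem, and
resultants. Like the original, our proof yields no index beyond which an
ultimately positive sequence stays non-negative. The reason is visible
in Theorem~\ref{thm:growth}: the argument excludes $r+1$ widely spaced
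exceptions but says nothing about a single one. Computing such an index
would decide Positivity, and with it Skolem's Problem, for simple
LRS~\cite{OW}.

\end{document}
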